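\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\vol{\mathrm{vol}}
\def\Ga{\Gamma}

\begin{document}

\title{Spectral gap for lattices in linear locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group with a continuous injective homomorphism into a finite product of general linear groups over local fields of arbitrary characteristics. We prove that $L^2(G/H)$ has a spectral gap for every lattice $H$ in $G$, and more generally for every closed subgroup $H$ of finite covolume. Bekka and Lubotzky proved this for lattices in simple algebraic groups. Two constructions show the limits of the result. Over every local field of positive characteristic, there is a compactly generated amenable Lie group containing a lattice without spectral gap. Moreover, the theorem on subgroups of finite covolume fails over every complete non-trivially valued field of positive residue characteristic which is not locally compact.
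\end{abstract}

\section{Introduction}

A closed subgroup $H$ of a locally compact group $G$ is \emph{cofinite} if $G/H$ carries a $G$-invariant regular Borel probability measure $\mu$. The lattices are the discrete cofinite subgroups. The group $G$ acts unitarily on the space $L^2_0(G/H)$ of square integrable functions of integral zero. One says that $L^2(G/H)$ has a \emph{spectral gap}, or that $H$ is \emph{weakly cocompact}, if there are a compact set $Q\subset G$ and $\varepsilon>0$ such that
$$
\sup_{g\in Q}\Vert g\xi-\xi\Vert\geq\varepsilon\Vert\xi\Vert\qquad\text{for all }\xi\in L^2_0(G/H).
$$
Margulis \cite[III.1.12]{Margulis} asked whether cofinite subgroups always have this property. Let us say that $G$ has \emph{property} (W) if all its cofinite subgroups do.

Bekka and Lubotzky \cite{BL} showed that lattices in a simple algebraic group over a local field are weakly cocompact, and that some lattices in the automorphism group of a regular tree are not. Our main result is that linearity of the ambient group is all that is needed.

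\begin{theorem}\label{Theo1}
Let $k_1,\dots,k_m$ be local fields, archimedean or not, of arbitrary characteristics. Let $G$ be a locally compact group admitting a continuous injective homomorphism
$$
G\longrightarrow \GL_{d_1}(k_1)\times\cdots\times\GL_{d_m}(k_m).
$$
Then $L^2(G/H)$ has a spectral gap for every cofinite subgroup $H$ of $G$.
\end{theorem}

The image need not be closed, and $G$ need not be compactly generated or second countable. In particular, the theorem applies to all closed subgroups of $\mathbf G_1(k_1)\times\dots\times\mathbf G_m(k_m)$, for arbitrary linear algebraic groups $\mathbf G_i$.

One may hope to assume only that $G$ is locally linear, or to allow more general fields. The next two theorems rule out both extensions.

\begin{theorem}\label{Theo2}
For every local field $k$ of positive characteristic, there is a compactly generated amenable Lie group $G$ over $k$, locally isomorphic to the additive group $k^2$, with a non-uniform lattice $\Ga$ such that $L^2(G/\Ga)$ has no spectral gap.
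\end{theorem}

\begin{theorem}\label{Theo3}
Let $K$ be a field which is complete for a non-trivial absolute value. The following are equivalent:
\begin{itemize}
\item[(i)] every locally compact group with a continuous injective homomorphism into some $\GL_d(K)$ has property {\rm (W)};
\item[(ii)] $K$ is a local field, or $K$ is non-archimedean of residue characteristic $0$.
\end{itemize}
\end{theorem}

In residue characteristic $0$, the groups in (i) are all discrete. So the local fields are the only complete valued fields over which (i) holds for a non-trivial reason; for instance, (i) fails over $\mathbb C_p$. The cofinite subgroups constructed for Theorem~\ref{Theo3} are not discrete, and we do not decide whether lattices without spectral gap exist in that setting.

Several cases of Theorem~\ref{Theo1} were known. Cocompact cofinite subgroups are weakly cocompact in any group \cite[III.1.10]{Margulis}. Bekka and Cornulier \cite[Theorem 1]{BC} proved that every real Lie group, with any number of connected components, has property (W); we use this for the archimedean factors. Gelander, Levit and Margulis \cite[Theorem 1.8]{GLM} treated lattices in simply connected semisimple groups without anisotropic factors over one local field. For irreducible lattices in products of simple groups, see \cite{BGL}. In characteristic $0$, Benoist and Quint \cite{BQ} showed that finite volume quotients of $S$-adic Lie groups fibre, with compact fibres, over quotients of semisimple groups. Finally, Bader, Caprace, Gelander and Mozes \cite{BCGM} proved that cofinite subgroups of finite direct products of amenable linear groups are cocompact. To our knowledge, Theorem~\ref{Theo1} is new already for lattices in general algebraic groups over $\FF_q(\!(t)\!)$.

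Theorem~\ref{Theo2} shows that the theorem of \cite{BC} has no analogue in positive characteristic. A metabelian group with a non-uniform lattice was constructed in \cite[Theorem 1.11]{BCGM}, but that group is not compactly generated.

Section~\ref{S2} contains an extension principle for property (W), which permits an induction on the dimension of the Zariski closure. Simple groups are treated in Section~\ref{S3}. There we use Pink's theorem on compact subgroups \cite{Pink}, much as Caprace and Stulemeijer do in \cite{CS}. We also give a short argument for lattices in simple groups which needs no fundamental domain, no arithmeticity and no Property (T). The three theorems are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}.

\section{Spectral gap and group extensions}\label{S2}

Let $H$ be cofinite in $G$, and let $X=G/H$, with base point $x_0$. Non-empty open subsets of $X$ have positive measure. For suitably normalized Haar measures, Weil's integration formula gives
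\begin{equation}\label{Weil}
\mu(Ux_0)=\frac{\vol_G(U)}{\vol_H(H\cap U)}
\end{equation}
for every compact open subgroup $U$ of $G$. If $G$ is unimodular, we apply this to $g^{-1}Ug$ and get
\begin{equation}\label{Weil2}
\mu(Ugx_0)=\frac{\vol_G(U)}{\vol_H(H\cap g^{-1}Ug)}\qquad(g\in G).
\end{equation}

A \emph{density} is a non-negative function in $L^1(X,\mu)$ of integral $1$. A net of densities $(f_i)$ is \emph{almost invariant} if $\Vert gf_i-f_i\Vert_1\to0$ uniformly on compact subsets of $G$. It \emph{escapes} if $\int_Cf_i\,d\mu\to0$ for every compact $C\subset X$. The following lemma is a form of \cite[III.1.9]{Margulis}.

\begin{lemma}\label{Escape}
\begin{itemize}
\item[(i)] If $H$ is weakly cocompact, then every almost invariant net of densities converges to $1$ in $L^1(X)$.
\item[(ii)] If $H$ is not weakly cocompact, then some almost invariant net of densities escapes. In particular, $X$ is not compact.
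\end{itemize}
\end{lemma}

\begin{proof}
(i) The unit vectors $\xi_i=\sqrt{f_i}$ satisfy $\Vert g\xi_i-\xi_i\Vert_2^2\leq\Vert gf_i-f_i\Vert_1$. So their components in $L^2_0(X)$ tend to $0$. Hence $\xi_i\to1$ in $L^2(X)$, and $f_i\to1$ in $L^1(X)$.

(ii) Take a net of unit vectors $\xi_i\in L^2_0(X)$ with $\Vert g\xi_i-\xi_i\Vert_2\to0$ uniformly on compact sets. Each weak cluster point is invariant, hence zero, so $\xi_i\to0$ weakly. Fix $u\in C_c(G)$ of integral $1$ and a compact set $C\subset X$. By Weil's formula, $|u*\xi|\leq c\Vert u\Vert_\infty\Vert\xi\Vert_2$ on $C$, where $c$ depends only on $C$ and on a compact set supporting $u$. Applying this also to differences of translates of $u$, we see that the functions $u*\xi$ with $\Vert\xi\Vert_2\leq1$ are uniformly bounded and equicontinuous on $C$. Thus $\xi\mapsto(u*\xi)|_C$ is a compact operator, and $u*\xi_i\to0$ in $L^2(C)$. Since $\Vert u*\xi_i-\xi_i\Vert_2\to0$, the densities $f_i=|\xi_i|^2$ are as required.
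\end{proof}

In particular, compact groups and discrete groups have property (W). This property is not stable under extensions: the example of \cite[Theorem 1.11]{BCGM} has a discrete cocompact normal subgroup. The following substitute will suffice. It is related to the transitivity results in \cite[III.1.11]{Margulis} and \cite[Proposition 6]{BC}.

\begin{proposition}\label{Ext}
Let $N$ be a closed normal subgroup of a locally compact group $G$. Then $G$ has property {\rm (W)} in each of the following cases:
\begin{itemize}
\item[(a)] $G/N$ has {\rm (W)} and $N$ is compact;
\item[(b)] $G/N$ has {\rm (W)} and $N$ lies in an open subgroup $O$ which has {\rm (W)};
\item[(c)] $N$ is open and has {\rm (W)}.
\end{itemize}
\end{proposition}

\begin{proof}
Case (c) follows from (b). In cases (a) and (b), suppose that a cofinite subgroup $H$ is not weakly cocompact, and let $(f_i)$ be given by Lemma~\ref{Escape}(ii). Put $L=\overline{NH}$, and let $q:G/H\to G/L$ be the projection. The measure $q_*\mu$ shows that $L/N$ is cofinite in $G/N$, so $L/N$ is weakly cocompact. The densities of $q_*(f_i\mu)$ with respect to $q_*\mu$ are almost invariant under $G/N$, because compact subsets of $G/N$ lift to compact subsets of $G$. By Lemma~\ref{Escape}(i),
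\begin{equation}\label{Push}
\int_{q^{-1}(B)}f_i\,d\mu\longrightarrow\mu(q^{-1}(B))\quad\text{for every Borel set }B\subset G/L.
\end{equation}

In case (a), the map $q$ is proper. Taking $B$ compact of positive measure, we contradict the fact that $(f_i)$ escapes.

In case (b), the double cosets $OgH$ are open, so $OH$ is closed. It contains $NH$, hence $L$, and therefore $OL=OH$. Thus the open orbit $Y=Ox_0\cong O/(O\cap H)$ equals $q^{-1}(OL/L)$. The subgroup $O\cap H$ is cofinite in $O$, and $\int_Yf_i\,d\mu\to\mu(Y)>0$ by (\ref{Push}). After normalization, the restrictions $f_i|_Y$ form an escaping net of densities on $Y$ which is almost invariant under $O$. This contradicts Lemma~\ref{Escape}(i) for $O$.
\end{proof}

The next lemma will take care of unipotent radicals. It should be compared with the treatment of amenable linear groups in \cite{BCGM}.

\begin{lemma}\label{Prop}
Let $G=UA$, where $U$ is an open pro-$p$ subgroup and $A$ is a closed abelian normal subgroup. Assume that every element of $A/(A\cap U)$ has $p$-power order. Then every cofinite subgroup $H$ of $G$ is cocompact. In particular, $G$ has {\rm (W)}.
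\end{lemma}

\begin{proof}
The compact group $U$ acts with finite orbits on the discrete abelian $p$-group $A/(A\cap U)$. So this group is the directed union of its finite $U$-invariant subgroups $B/(A\cap U)$, and $G$ is the directed union of the open pro-$p$ groups $P=UB$. By (\ref{Weil}),
$$
\frac{\mu(Px_0)}{\mu(Ux_0)}=\frac{[P:U]}{[H\cap P:H\cap U]}.
$$
This is an integral power of $p$ between $1$ and $1/\mu(Ux_0)$. It therefore attains its maximum at some $P_0$. For $P\supset P_0$, the open set $Px_0\setminus P_0x_0$ has measure zero and so is empty. Hence $X=P_0x_0$.
\end{proof}

\section{Spectral gap and simple groups}\label{S3}

In this section, $k$ is a non-archimedean local field of residue characteristic $p$, with uniformizer $\varpi$. Let $\mathbf S$ be a connected absolutely simple adjoint $k$-group, with simply connected cover $\widetilde{\mathbf S}$. Put $S=\mathbf S(k)$, and let $S^+$ be the image of $\widetilde{\mathbf S}(k)$ in $S$. We use the following standard facts; see \cite[I.1.5 and I.2.3]{Margulis}, \cite{Prasad} and \cite{Tits}.
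\begin{itemize}
\item[(S1)] The subgroup $S^+$ is closed, cocompact and Zariski dense, and it contains $[S,S]$. The map $\widetilde{\mathbf S}(k)\to S^+$ is open. If $\mathbf S$ is anisotropic, then $S$ is compact.
\item[(S2)] If $\mathbf S$ is isotropic, then $S^+$ is non-compact and abstractly simple, and its proper open subgroups are compact.
\item[(S3)] A closed subgroup $J$ with $S^+\subset J\subset S$ is unimodular and acts properly and cocompactly on the Bruhat--Tits building. Its compact subgroups have fixed points, so their Haar measures in $J$ are bounded.
\item[(S4)] A non-trivial $k$-homomorphism from $\mathbf S$ to a linear algebraic group is a finite morphism, injective on $\bar k$-points. On $k$-points, it is therefore a closed embedding of topological groups.
\end{itemize}

We also need the following part of \cite[Main Theorem 0.2]{Pink}, which holds in every characteristic.

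\begin{theorem}[Pink]\label{PinkThm}
Let $C$ be a compact Zariski dense subgroup of $S$. There exist a closed subfield $E\subset k$ with $[k:E]<\infty$, a connected absolutely simple adjoint $E$-group $\mathbf L$, and a $k$-isogeny $\varphi:\mathbf L\times_Ek\to\mathbf S$ with the following properties: $C\subset\varphi(\mathbf L(E))$, and $\overline{[C,C]}$ is the image of an open subgroup of $\widetilde{\mathbf L}(E)$.
\end{theorem}

Write $L=\mathbf L(E)$. By (S4), $\varphi:L\to S$ is a closed embedding. The next lemma is a variant of results in \cite{CS}.

\begin{lemma}\label{Structure}
Let $G$ be a totally disconnected locally compact group, and let $\rho:G\to S$ be a continuous homomorphism with Zariski dense image. Let $N$ be a non-discrete closed normal subgroup of $G$ on which $\rho$ is injective. Then there are $E,\mathbf L,\varphi$ as above and a continuous homomorphism $\sigma:G\to L$ with $\rho=\varphi\circ\sigma$, such that the closed normal subgroup $M=N\cap\sigma^{-1}(L^+)$ contains $[G,N]$ and one of the following holds:
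\begin{itemize}
\item[(a)] $M$ and $\overline{\rho(G)}$ are compact;
\item[(b)] $\mathbf L$ is isotropic, and $\sigma:M\to L^+$ is an isomorphism of topological groups.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a compact open subgroup of $N$. The compact group $C=\rho(V)$ is infinite and is commensurated by $\rho(G)$. The identity component of its Zariski closure is thus non-trivial and normalized by $\rho(G)$, so it equals $\mathbf S$. Apply Theorem~\ref{PinkThm} to $C$. The isogeny $\varphi$ is bijective on $\bar k$-points. The group $C'=\varphi^{-1}(C)\subset L$ is Zariski dense in $\mathbf L$ and contains an open subgroup of $L^+$.

Let $g\in G$, and write $\rho(g)=\varphi(h)$ with $h\in\mathbf L(\bar k)$. Since $h$ commensurates $C'$, the automorphism ${\rm Int}(h)$ maps a Zariski dense set of $E$-points to $E$-points. This implies that it is defined over $E$. Indeed, for $f\in E[\mathbf L]$, write $f\circ{\rm Int}(h)=f_0+\sum_{j\geq1}a_jf_j$, with $f_j\in E[\mathbf L]$ and with $1,a_1,a_2,\dots$ linearly independent over $E$. Then the $f_j$ with $j\geq1$ vanish on a Zariski dense set, so they are zero. Hence ${\rm Ad}(h)$ is $E$-rational. As $\mathbf L$ is adjoint, ${\rm Ad}$ is a closed immersion, and so $h\in L$. Thus $\sigma=\varphi^{-1}\circ\rho$ is a continuous homomorphism from $G$ to $L$. By (S1), $[G,N]\subset M$.

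The map $\sigma$ is injective on $M$. It sends the compact open subgroup $V\cap M$ onto $C'\cap L^+$, which is open in $L^+$. So it is a topological isomorphism from $M$ onto an open subgroup $M'$ of $L^+$.

If $\mathbf L$ is anisotropic, then (a) holds. If $\mathbf L$ is isotropic and $M'=L^+$, then (b) holds. In the remaining case, $M'$ is compact by (S2). Its normalizer $J$ in $L$ is open, since $M'$ is compact and open in the normal subgroup $L^+$. By (S2) again, $J\cap L^+$ is a proper subgroup of $L^+$ and hence is compact. The quotient $J/(J\cap L^+)\cong JL^+/L^+$ is compact as well. So $J$ is compact. It contains $\sigma(G)$, and (a) holds.
\end{proof}

\begin{proposition}\label{Simple}
Assume that $\mathbf S$ is isotropic. Every closed subgroup $G$ with $S^+\subset G\subset S$ has property {\rm (W)}.
\end{proposition}

For lattices, this is essentially \cite[Theorem 1]{BL}. Non-discrete cofinite subgroups are studied in \cite[II.5]{Margulis}. We give a direct proof. Like arguments of Kazhdan--Margulis type (see \cite{GLM}), it uses the fact that small elements of a lattice are unipotent.

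\begin{proof}
We begin with an observation of Furstenberg \cite{Furstenberg}.

\medskip\noindent
{\bf Claim:} Let $V$ be a rational representation of $\mathbf S$ over $k$, and let $\nu$ be an $S^+$-invariant probability measure on $\mathbb P(V)$. Then $\mathbf S$ fixes every point of the support of $\nu$.

\medskip
Indeed, let $a\in S^+$ be the image of $\varpi$ under a non-trivial $k$-cocharacter of $\widetilde{\mathbf S}$. Then $a\neq e$, and $a$ is diagonalizable on $V$ with eigenvalues in $\varpi^\ZZ$. For each $y\in\mathbb P(V)$, the sequence $a^ny$ therefore converges to a fixed point of $a$. By invariance and dominated convergence, $\nu$ is carried by the closed set of these fixed points. The pointwise stabilizer in $S^+$ of the support of $\nu$ is thus a normal subgroup containing $a$. So it equals $S^+$, which is Zariski dense. This proves the Claim.

Now let $H$ be cofinite in $G$, and let $X=G/H$. By Chevalley's theorem, the Zariski closure of $H$ is the stabilizer of a point in some $\mathbb P(V)$. Pushing $\mu$ to the orbit of this point and applying the Claim, we see that $H$ is Zariski dense.

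\medskip\noindent
$\bullet$ \emph{First case: $H$ is not discrete.} Apply Lemma~\ref{Structure} to the inclusion $H\to S$, with $N=H$. As $G$ is not compact, neither is $H$. So we are in case (b), and $H$ is isomorphic to a closed subgroup of $L$ containing $L^+$. By (S3), the compact subgroups of $H$ have bounded Haar measure. By (\ref{Weil2}), the orbits in $X$ of a compact open subgroup of $G$ have measure bounded below. Hence $X$ is compact, and $H$ is weakly cocompact.

\medskip\noindent
$\bullet$ \emph{Second case: $H$ is discrete.} Choose a non-trivial rational representation $V=k^d$ of $\mathbf S$ which is irreducible over $k$. By (S4), we may view $G$ as a closed subgroup of $\GL_d(k)$. For $n\geq1$, let $U_n$ be the group of elements of $G$ congruent to $1$ modulo $\varpi^n$. It is an open pro-$p$ subgroup. Let $H_x$ be the stabilizer of $x\in X$. Then $H_x\cap U_n$ is a finite $p$-group, and (\ref{Weil2}) reads $\mu(U_nx)=\vol_G(U_n)/|H_x\cap U_n|$. It follows that
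$$
C_n=\{x\in X:\ H_x\cap U_n=\{e\}\}
$$
is a finite union of $U_n$-orbits, and so is compact. If $k$ has characteristic $0$, then $U_n$ is torsion-free for large $n$, so $X=C_n$ is compact. We may thus assume that $k$ has characteristic $p$.

Let $V_n(x)\subset V$ be the space of vectors fixed by $H_x\cap U_n$. A finite $p$-group has non-zero fixed vectors in characteristic $p$. So
$$
0\neq V_1(x)\subset V_2(x)\subset\cdots,\qquad\text{and}\quad V_n(x)\neq V\ \text{ for }x\notin C_n.
$$
Let $\mathcal G$ be the disjoint union of the Grassmannians of subspaces of $V$ of dimensions $1,\dots,d$. It is compact, and $V$ is an isolated point. The map $V_n:X\to\mathcal G$ is $U_n$-equivariant, hence continuous.

Fix $g\in G$. There is an integer $c=c(g)\geq1$ such that $U_{j+c}\subset g^{-1}U_jg\subset U_{j-c}$ for all $j>c$. Consequently,
$$
V_{j-c}(x)\subset g^{-1}V_j(gx)\subset V_{j+c}(x)\qquad(x\in X,\ j>c).
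$$
The increasing sequence $(V_j(x))_j$ jumps at most $d-1$ times. Hence, for each $x$, we have $V_j(gx)=gV_j(x)$ for all but at most $2cd$ values of $j$. The probability measures $\nu_{n,x}=\frac1n\sum_{j=1}^n\delta_{V_j(x)}$ on $\mathcal G$ therefore satisfy
\begin{equation}\label{Equiv}
\Vert g\nu_{n,x}-\nu_{n,gx}\Vert\leq 4c(g)d/n\qquad\text{for all }x\in X,
\end{equation}
where the norm is the total variation.

Suppose that $H$ is not weakly cocompact, and take $(f_i)$ as in Lemma~\ref{Escape}(ii). For fixed $n$, let $\nu_n$ be a weak-$*$ cluster point of the probability measures $\int_Xf_i(x)\nu_{n,x}\,d\mu(x)$. Since $(f_i)$ escapes and $C_n$ is compact, $\nu_n(\{V\})=0$. Since $(f_i)$ is almost invariant, (\ref{Equiv}) gives $\Vert g\nu_n-\nu_n\Vert\leq4c(g)d/n$ for every $g\in G$. A cluster point of $(\nu_n)$ is thus a $G$-invariant probability measure on $\mathcal G\setminus\{V\}$. By the Claim, applied to an exterior power of $V$, the group $\mathbf S$ preserves a proper non-zero subspace of $V$. This contradicts irreducibility.
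\end{proof}

\section{Proof of Theorem~\ref{Theo1}}\label{S4}

\subsection*{Non-archimedean fields}

Assume first that all the $k_i$ are non-archimedean, so that $G$ is totally disconnected. We are given linear algebraic $k_i$-groups $\mathbf G_i$ and continuous homomorphisms $\rho_i:G\to\mathbf G_i(k_i)$ with $\bigcap_i\ker\rho_i=\{e\}$. We show that $G$ has (W) by induction on $\sum_i\dim\mathbf G_i$. The fields and the number of factors are allowed to vary in this induction. In particular, we may replace the $k_i$ by finite extensions.

Replace $\mathbf G_i$ by the Zariski closure of $\rho_i(G)$. By Proposition~\ref{Ext}(c), we may pass to an open normal subgroup of finite index of $G$. So we can assume that each $\mathbf G_i$ is connected and that each $\rho_i(G)$ is Zariski dense. We discard the trivial factors. If none is left, then $G$ is trivial.

We now choose a connected normal subgroup $\mathbf N$ of $\mathbf G_1$ of positive dimension.

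Suppose that all the $\mathbf G_i$ are semisimple. After extending the fields, replace them by the absolutely simple factors of their adjoint groups. This keeps the total dimension. It replaces $G$ by its quotient by a finite normal subgroup, which Proposition~\ref{Ext}(a) allows. We then put $\mathbf N=\mathbf G_1$.

Otherwise, we may assume that $\mathbf G_1$ is not semisimple. Extend $k_1$ so that the radical and the unipotent radical of $\mathbf G_1$ over $\bar k_1$ are defined over $k_1$. If the unipotent radical is non-trivial, let $\mathbf N$ be the last non-trivial term of its derived series. If it is trivial, let $\mathbf N$ be the radical, which is then a central torus.

Write $k=k_1$ and $\rho=\rho_1$, and let $p$ be the residue characteristic of $k$. Set
$$
N=\rho^{-1}(\mathbf N(k))\cap\bigcap_{i>1}\ker\rho_i .
$$
The group $G/N$ injects continuously into $(\mathbf G_1/\mathbf N)(k)\times\prod_{i>1}\mathbf G_i(k_i)$, so it has (W) by induction. By Proposition~\ref{Ext}(b), \emph{it suffices to find a compact open subgroup $U$ of $G$ such that $UN$ has {\rm (W)}.}

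The map $\rho$ is injective on the normal subgroup $N$. Hence $g\in G$ commutes with $n\in N$ as soon as $\rho(g)$ commutes with $\rho(n)$. Start with a compact open subgroup $U$ such that $\rho(U)$ is pro-$p$. The compact group $U_0=U\cap\ker\rho$ centralizes $N$, so it is normal in $UN$. Moreover, $U/U_0$ is pro-$p$. There are four cases.

\medskip\noindent
$\bullet$ \emph{First case: $\mathbf N$ is a central torus.} Then $N$ is central in $G$. So $U$ is normal in $UN$, and Proposition~\ref{Ext}(c) applies.

\medskip\noindent
$\bullet$ \emph{Second case: $\mathbf N$ is commutative unipotent and $k$ has characteristic $p$.} Then $N$ is an abelian $p$-group. The group $UN/U_0$ has (W) by Lemma~\ref{Prop}, and $UN$ has (W) by Proposition~\ref{Ext}(a).

\medskip\noindent
$\bullet$ \emph{Third case: $\mathbf N$ is commutative unipotent and $k$ has characteristic $0$.} The logarithm identifies $\mathbf N(k)$ with a finite dimensional $\QQ_p$-vector space $V$, on which $G$ acts linearly by conjugation. View $N$ as a subgroup of $V$; its topology may be finer than the induced one. The compact group $N\cap U$ is a $\ZZ_p$-submodule of $V$. Let $V_0$ be its $\QQ_p$-span, and let $A=N\cap V_0$. Then $A$ is open in $N$ and normalized by $U$, and $A/(N\cap U)$ is a $p$-group.

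Choose $n_1,\dots,n_r\in N$ spanning the same subspace of $V$ as $N$. The elements of $U$ which fix their classes in the discrete group $N/(N\cap U)$ form an open subgroup containing $U_0$ and $N\cap U$. Replace $U$ by this subgroup; this changes neither $U_0$ nor $A$. By linearity, $U$ now acts trivially on $N/A\subset V/V_0$. So $UA$ is an open normal subgroup of $UN$. The group $UA/U_0$ has (W) by Lemma~\ref{Prop}. Hence so do $UA$ and $UN$, by Proposition~\ref{Ext}(a) and (c).

\medskip\noindent
$\bullet$ \emph{Fourth case: $\mathbf N=\mathbf G_1$ is absolutely simple and adjoint.} Suppose first that $N$ is discrete. Realize $\mathbf G_1$ as a group of matrices, and choose a finite set $F\subset N$ such that $\rho(F)$ and $\rho(N)$ have the same linear span. The centralizer of $F$ in $G$ is open and centralizes $N$. Taking $U$ inside it, we conclude as in the first case.

Suppose now that $N$ is not discrete, and let $\sigma$ and $M$ be given by Lemma~\ref{Structure}. Since $[G,N]\subset M$, the open subgroup $UM$ is normal in $UN$. So it is enough to show that $UM$ has (W). This is clear if $M$ is compact. Otherwise, $\mathbf L$ is isotropic and $\sigma:M\to L^+$ is an isomorphism. Then $\sigma:UM\to L$ is proper, because the preimage of a compact set $C$ lies in the compact set
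$$
U\cdot(\sigma|_M)^{-1}\bigl(\sigma(U)C\cap L^+\bigr).
$$
So the quotient of $UM$ by a compact normal subgroup is isomorphic to a closed subgroup of $L$ containing $L^+$. By Propositions~\ref{Simple} and~\ref{Ext}(a), $UM$ has (W). This ends the induction.

\subsection*{The general case}

Write the given homomorphism as $(\rho_\infty,\rho_f)$, where $\rho_\infty$ collects the archimedean factors and $\rho_f$ the others. Let $N=\ker\rho_f$. We have just shown that $G/N$ has (W).

By the Gleason--Yamabe theorem \cite[Chapter IV]{MZ}, $G$ has an open subgroup $U$ with arbitrarily small compact normal subgroups $U_0$ such that $U/U_0$ is a real Lie group. The target of $\rho_\infty$ has no small subgroups, so we can arrange that $U_0\subset\ker\rho_\infty$. The normal subgroups $\ker\rho_\infty$ and $N$ intersect trivially, hence commute. Therefore $U_0$ is normal in $UN$. The quotient $UN/U_0$ contains $U/U_0$ as an open subgroup, so it is a real Lie group. It has (W) by \cite[Theorem 1]{BC}. By Proposition~\ref{Ext}(a) and (b), the groups $UN$ and $G$ have (W). \qed

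\section{Proof of Theorem~\ref{Theo2}}\label{S5}

We first build the space $X=G/\Ga$, and then define $G$ as a group of homeomorphisms of $X$. As in the tree example of \cite{BL}, the gap is destroyed by long stretches of pieces of equal measure.

Let $k=\FF_q(\!(t)\!)$, of characteristic $p$. Let $F=\FF_q+\FF_qt$, an additive group of order $r=q^2\geq4$. Let $U=F^\ZZ$, with the shift $(\tau u)_j=u_{j-1}$, and let $W=\{u\in U:u_0=0\}$.

For $n\geq0$ and $a\in\ZZ/2^n\ZZ$, let $A_{n,a}$ be the group of all $u\in U$ such that
\begin{itemize}
\item $u_j=0$ if $j\equiv a\pmod{2^n}$;
\item for the other $j$, the value $u_j$ depends only on the $2$-adic valuation of $j-a$, which lies in $\{0,\dots,n-1\}$.
\end{itemize}
Then $|A_{n,a}|=r^n$ and $\tau A_{n,a}=A_{n,a+1}$. An element of $A_{n+1,2^n}$ is the sum of an element of $A_{n,0}$ and of a sequence which is constant on $2^{n+1}\ZZ$ and zero elsewhere, and all such sums occur. Hence
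\begin{equation}\label{Glue}
A_{n+1,2^n}\cap W=A_{n,0}\qquad\text{and}\qquad A_{n+1,2^n}+W=U.
\end{equation}

Give the \emph{piece} $X_{n,a}=U/A_{n,a}$ the $U$-invariant measure of total mass $r^{-n}$. Set
$$
X_n=\bigsqcup_{a\in\ZZ/2^n\ZZ}X_{n,a},\qquad X=\bigsqcup_{n\geq0}X_n.
$$
The locally compact space $X$ is not compact, and its measure $\mu$ has total mass $\sum_n(2/r)^n<\infty$.

The group $U\rtimes\langle\tau\rangle$ acts on $X$ and preserves $\mu$, with $\tau$ mapping $X_{n,a}$ to $X_{n,a+1}$. It is transitive on each $X_n$. By (\ref{Glue}), the inclusion $W\subset U$ induces a $W$-equivariant homeomorphism from the subset $W/A_{n,0}$ of $X_{n,0}$ onto $X_{n+1,2^n}$. It preserves $\mu$, since both sets have mass $r^{-n-1}$. As $n$ varies, all these sets are pairwise disjoint. Let $s$ be the involution of $X$ which exchanges them by these homeomorphisms, for all $n$, and fixes all other points. It preserves $\mu$ and commutes with $W$.

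Let $G$ be the group of homeomorphisms of $X$ generated by $U$, $\tau$ and $s$. Note that $U$ acts simply transitively on $X_{0,0}$, so it embeds in $G$.

\medskip\noindent
$\bullet$ \emph{$G$ is a compactly generated Lie group over $k$.} The map
$$
u\mapsto\Bigl(\sum_{j\geq0}u_jt^{2j},\ \sum_{j\geq0}u_{-j-1}t^{2j}\Bigr)
$$
identifies $U$ with the open subgroup $\FF_q[[t]]^2$ of $k^2$. Near $0$, conjugation by $\tau$ is $(x,y)\mapsto(t^2x,t^{-2}y)$, while conjugation by $s$ or by an element of $U$ is the identity. So conjugation by any element of $G$ is an analytic map between neighbourhoods of $0$ in $U$. Hence $G$ has a unique structure of Lie group over $k$ in which $U$ is an open Lie subgroup \cite[Chapter III, \S1, no.~9]{Bourbaki}. It is compactly generated and acts continuously on $X$.

\medskip\noindent
$\bullet$ \emph{$G$ has a non-uniform lattice without spectral gap.} Since $s$ joins $X_n$ to $X_{n+1}$, the action of $G$ on $X$ is transitive. The stabilizer $\Ga$ of $0\in X_{0,0}$ meets $U$ trivially, so it is discrete. The orbit map $G/\Ga\to X$ is a homeomorphism, as the $U$-orbits are open. Thus $\Ga$ is a non-uniform lattice.

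The function $f_n=1_{X_n}/\mu(X_n)$ is invariant under $U$ and $\tau$. The involution $s$ is the identity on all but at most two of the $2^n$ pieces of $X_n$, so $\Vert sf_n-f_n\Vert_1\leq4/2^n$. Compact subsets of $G$ have bounded word length with respect to $U\cup\{\tau^{\pm1},s\}$. After normalizing $\mu$, we therefore get an escaping, almost invariant sequence of densities. By Lemma~\ref{Escape}(i), $L^2(G/\Ga)$ has no spectral gap.

\medskip\noindent
$\bullet$ \emph{$G$ is amenable.} Put $s_j=\tau^js\tau^{-j}$ and fix $m\geq1$. Let $W_m\subset U$ be the group of sequences vanishing on $[-m,m]$. Let $D_m$ be the group generated by the $s_j$ with $|j|\leq m$ and by the sequences supported in $[-m,m]$. It is finitely generated and commutes with $W_m$. We show that it is finite.

Consider the graph on the set of pieces with an edge between $X_{n,j}$ and $X_{n+1,j+2^n}$ for each $n\geq0$ and $|j|\leq m$. The union of the pieces in a connected component is $D_m$-invariant. The edges with $2^n>2m$ are pairwise disjoint, and there are only finitely many other edges. So the components have bounded size. Each piece consists of at most $r^{2m+1}$ orbits of $W_m$. Therefore $D_m$ acts on the set of $W_m$-orbits with orbits of bounded size.

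A finitely generated group has only finitely many subgroups of each finite index. So a subgroup $D'$ of finite index in $D_m$ preserves every $W_m$-orbit. On such an orbit, $D'$ commutes with the transitive abelian group $W_m$, and so acts by translations. Hence $D'$ is abelian and killed by $p$. Being finitely generated, it is finite, and so is $D_m$.

The groups $W_mD_m$ thus form an increasing sequence of compact open subgroups. Their union is amenable. It is generated by $U$ and all the $s_j$, so it is normal in $G$, with cyclic quotient. Hence $G$ is amenable. \qed

\section{Proof of Theorem~\ref{Theo3}}\label{S6}

If $K$ is a local field, then (i) holds by Theorem~\ref{Theo1}. This includes the archimedean case. Suppose that $K$ is non-archimedean of residue characteristic $0$, and let $\rho:G\to\GL_d(K)$ be continuous and injective. Then $G$ is totally disconnected, so it has a compact open subgroup $U$ with $\Vert g-1\Vert<1$ for all $g\in\rho(U)$. All non-zero integers have absolute value $1$. By the binomial formula, $\Vert g^m-g^n\Vert=\Vert g-1\Vert$ for $g\in\rho(U)$ and $m\neq n$. Compactness forces $g=1$. So $G$ is discrete, and it has (W).

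From now on, $K$ is not locally compact and has residue characteristic $p>0$. We construct a counterexample to (i), with $d=2$, in three steps.

\medskip\noindent
$\bullet$ \emph{First step: a large compact subring of $K$.} Let $\Lambda$ be the closure of the image of $\ZZ$ in $K$, so that $\Lambda=\FF_p$ or $\ZZ_p$. Let $R_n=\Lambda[[T_1,\dots,T_n]]$, with maximal ideal $\mathfrak m_n$. Let $R=\varprojlim R_n$, where the transition maps set the last variable to $0$. For a sequence $t_n\to0$ in $K$ with $|t_n|<1$, evaluation at $(t_n)$ is a continuous ring homomorphism $R\to K$. We will choose $(t_n)$ so that it is injective.

Suppose that evaluation at $(t_1,\dots,t_n)$ is injective on $R_n$, which is true for $n=0$. Let $B\subset K$ be a closed disc around $0$, whose radius lies in $|K^*|$ and is less than $1$. Each non-zero $f\in R_{n+1}$ gives a non-zero power series $\hat f(z)=f(t_1,\dots,t_n,z)$ converging on $B$. The map $f\mapsto\hat f$ is continuous for the uniform norm on $B$. For $l\geq1$, let $Y_l$ be the set of points of $B$ at which $\hat f$ vanishes for some $f$ in the compact set $R_{n+1}\setminus\mathfrak m_{n+1}^l$. This set is closed.

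Moreover, $Y_l$ has empty interior. Otherwise, as no disc of $K$ is totally bounded, $Y_l$ would contain a sequence $(z_i)$ with mutual distances bounded below. Take $f_i\notin\mathfrak m_{n+1}^l$ with $\hat f_i(z_i)=0$. Passing to a subsequence, we have $f_i\to f\neq0$, and so $\hat f(z_i)\to0$. By Weierstrass preparation, $\hat f$ is the product of a non-zero polynomial and a function of constant non-zero absolute value on $B$. So a subsequence of $(z_i)$ converges to a root of this polynomial in $\bar K$, which is impossible.

By Baire's theorem, there is $t_{n+1}\in B\setminus\bigcup_lY_l$. Evaluation at $(t_1,\dots,t_{n+1})$ is then injective on $R_{n+1}$. By compactness, the numbers
$$
\delta_n=\min\{|f(t_1,\dots,t_n)|:\ f\in R_n\setminus\mathfrak m_n^n\}\qquad(n\geq1)
$$
are positive. As $B$ can be arbitrarily small, we can arrange that $t_n\to0$ and that $|t_m|<\delta_n$ whenever $m>n$. Now let $0\neq f\in R$. For large $n$, its image $f_n\in R_n$ lies outside $\mathfrak m_n^n$. The value of $f_n$ has absolute value at least $\delta_n$, and it differs from the value of $f$ by at most $\max_{m>n}|t_m|<\delta_n$. So $R\to K$ is injective.

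\medskip\noindent
$\bullet$ \emph{Second step: a group $Q$ without {\rm (W)}.} We adapt the restricted product construction of \cite[Section 3]{BCGM}. For $n\geq1$, let $B_n\subset\SL_2(\FF_p[t])$ be the group of upper unitriangular matrices whose corner entry is divisible by $t$ and has degree at most $n+1$. Let $C$ be the group of lower unitriangular matrices with corner entry in $\FF_pt$. The group $D_n$ generated by $B_n$ and $C$ is their free product. This follows from the ping-pong lemma, applied to the sets of vectors $(x,y)\in\FF_p[t]^2$ with $\deg x>\deg y$ and with $\deg x<\deg y$.

Hence $D_n$ acts transitively on the finite set $Z_n=B_n\sqcup\{\infty\}$ as follows: $B_n$ acts by translations and fixes $\infty$, and a generator of $C$ acts by a $p$-cycle which moves $\infty$. Give $D_n$ the discrete topology, and let
\begin{align*}
Q&=\{(g_n)\in\textstyle\prod_nD_n:\ g_n\in B_n\text{ for almost all }n\},\\
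Z&=\{(z_n)\in\textstyle\prod_nZ_n:\ z_n\neq\infty\text{ for almost all }n\}.
\end{align*}
The group $Q$, with $\prod_nB_n$ as a compact open subgroup, is locally compact and second countable. It acts transitively on $Z$ and preserves the product $\mu$ of the uniform probability measures. Since $\sum_n1/|Z_n|<\infty$, the Borel--Cantelli lemma gives $\mu(Z)=1$. The stabilizer $H_0$ of a point is closed, and the orbit map $Q/H_0\to Z$ is a Borel isomorphism. So $H_0$ is cofinite.

The set $E_n=\{z\in Z:z_n=\infty\}$ satisfies $0<\mu(E_n)<1$. Any given compact subset of $Q$ preserves $E_n$ for all large $n$, and so fixes the non-zero vector $1_{E_n}-\mu(E_n)$ of $L^2_0(Z)$. Thus $H_0$ is not weakly cocompact.

\medskip\noindent
$\bullet$ \emph{Third step: a linear group mapping onto $Q$.} Let $\psi_n:R\to\FF_p[[t]]$ be the continuous homomorphism which reduces coefficients modulo $p$, sends $T_n$ to $t$, and sends the other variables to $0$. These maps induce a continuous homomorphism
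$$
\psi:\SL_2(R)\longrightarrow P=\prod_{n\geq1}\SL_2(\FF_p[[t]]).
$$
Its image is compact. Using elementary matrices with corner entry in $T_n\Lambda[T_n]$, we see that the image contains the copy of $D_n$ in the $n$-th factor, for every $n$. So it contains $Q$. The inclusion $Q\to P$ is continuous, and therefore
$$
G=\{(g,y)\in\SL_2(R)\times Q:\ \psi(g)=y\}
$$
is a closed subgroup of the locally compact group $\SL_2(R)\times Q$. By the first step, the first projection gives a continuous injective homomorphism $G\to\SL_2(K)$. The second projection is proper and surjective. The preimage $H$ of $H_0$ thus satisfies $G/H\cong Q/H_0$. So $H$ is cofinite in $G$ and is not weakly cocompact. \qed

\end{document}
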